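\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
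\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{\bf The exact amount of overdetermination that gives symmetry in heterogeneous conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_\mu$ solve $\dv(\sg\gr u)=\mu u+N$ in a bounded domain of $\RR^N$, with zero boundary values. We ask for which sets $E\subset[0,\infty)$ a Serrin-type condition on the functions $u_\mu$, $\mu\in E$, forces the domain to be a ball and the unknown conductivity $\sg$ to be radial. For smooth conductors that are planar, or contractible, or homogeneous near the boundary, this happens if and only if $\sum_{\mu\in E}(1+\mu)^{-1/2}=\infty$. The same condition gives symmetry for multi-phase conductors with Lipschitz interfaces, whatever the number and the arrangement of the inner phases. In contrast, no set $E$ is enough for two measurable phases. The proofs use the boundary control method, an energy estimate for a degenerate hyperbolic equation, a nonlinear interpolation scheme of M\"untz type, and convex integration.
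\end{abstract}

\section{Introduction and main results}

Serrin's theorem \cite{Se} can be read as a statement about a one-parameter family of problems. By a \emph{conductor} we mean a pair $(\Om,\sg)$, where $\Om\subset\RR^N$ ($N\ge2$) is a bounded Lipschitz domain and $\sg$ is a measurable function lying between two positive constants. For $\mu\ge0$, let $u_\mu\in H_0^1(\Om)$ solve
\begin{equation}\label{pb}
\dv(\sg\gr u_\mu)=\mu u_\mu+N\quad\text{in }\Om,\qquad u_\mu=0\quad\text{on }\pa\Om .
\end{equation}
Given $E\subset[0,\infty)$, we say that $(\Om,\sg)$ satisfies an \emph{overdetermination of type $E$} if, for every $\mu\in E$, there is a constant $c_\mu$ such that
\begin{equation}\label{odc}
\sg\,\pa_\nu u_\mu\equiv c_\mu\quad\text{on }\pa\Om .
\end{equation}
Here $\nu$ is the outer normal, and \eqref{odc} means that
$\int_\Om\{\sg\langle\gr u_\mu,\gr\varphi\rangle+(\mu u_\mu+N)\varphi\}=c_\mu\int_{\pa\Om}\varphi$ for all $\varphi\in H^1(\Om)$.
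We call $(\Om,\sg)$ \emph{radial} if $\Om$ is a ball and $\sg$ is radial about its center. A radial conductor satisfies \eqref{odc} for all $\mu$. Serrin's theorem says that, if $\sg\equiv1$ and $\pa\Om$ is smooth, a single value of $\mu$ gives the converse.

For a heterogeneous conductor one condition is not enough \cite{CY}, and one may ask how many are needed. Cavallina and Poggesi \cite{CP1} answered this question for two phases, by counting the overdetermined level sets of the torsion function $u_0$. With three or more layers, however, Cavallina \cite{Ca} showed that $u_0$ may be radial in a whole neighborhood of $\pa\Om$ although the conductor is not. Thus no boundary information on $u_0$ alone can detect the symmetry of a general conductor.

At the other extreme, the type $E=[0,\infty)$ is equivalent to the \emph{constant flow property}: the solution of $\pa_tu=\dv(\sg\gr u)$ with initial value $1$ and boundary value $0$ has, at each time, a constant flux on $\pa\Om$. For two phases, this property was studied by Cavallina, Magnanini and Sakaguchi \cite{CMS}, following Sakaguchi \cite{Sak}. The symmetry results of \cite{CP2} allow many phases and rough interfaces, provided that the phases lie in a connected shell and do not touch one another. Discrete sets of times are considered in \cite{CPi} for $\sg\equiv1$. To our knowledge, symmetry was not known for general smooth conductivities or for general arrangements of phases, even when $E=[0,\infty)$.

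We answer the question without prescribing the structure of the conductor. Let us call $E$ \emph{thick} if
\begin{equation}\label{muntz}
\sum_{\mu\in E}\frac1{\sqrt{1+\mu}}=\infty,
\end{equation}
and \emph{thin} otherwise. For example, $\{j^p\mid j\in\mathbb N\}$ is thick for $p=2$ and thin for every $p>2$. A conductor is \emph{smooth} if $\pa\Om$ is of class $C^\infty$ and $\sg\in C^\infty(\ol\Om)$. Table \ref{table} collects our results.

\begin{mainthm}\label{I}
Let $E$ be thick and let $(\Om,\sg)$ be a smooth conductor. Assume that $N=2$, or that $\Om$ is contractible, or that $\sg$ is constant near $\pa\Om$. Then $(\Om,\sg)$ satisfies an overdetermination of type $E$ if and only if it is radial.
\end{mainthm}

Since $\sg$ is an unknown function, the method of moving planes is not available. We first show that $u_0$ depends only on the distance to $\pa\Om$ in the metric $\sg^{-1}|dx|^2$. For analytic Riemannian manifolds with the constant flow property, the corresponding fact is due to Savo \cite{Savo}, whose proof starts from the heat asymptotics at the boundary. These asymptotics do not see the interior of our conductors, and we use instead Belishev's boundary control method \cite{Be} with Tataru's theorem \cite{Ta}. We then observe that the distance solves a rotation invariant hyperbolic equation, and radial symmetry follows from an energy estimate.

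Next, we say that $(\Om,\sg)$ is a \emph{multi-phase conductor} if $\sg$ is constant near $\pa\Om$ and there is a compact set $Z\subset\Om$, with $\mathcal H^{N-1}(Z)=0$, such that every point of $\Om\setminus Z$ has a neighborhood that is split by a Lipschitz graph into two parts on each of which $\sg$ is constant. The two constants may coincide. The phases may be nested or disconnected, and several of them may meet along $Z$.

\begin{mainthm}\label{II}
Let $E$ be thick. Then a multi-phase conductor satisfies an overdetermination of type $E$ if and only if it is radial.
\end{mainthm}

The proof has the same first step. Symmetry is then carried from one phase to the next by an argument in the spirit of Weinberger \cite{We}.

Condition \eqref{muntz} in Theorem \ref{I} cannot be weakened at all.

\begin{mainthm}\label{III}
Let $E$ be thin and let $N\ge2$. Then there exist a ball $\Om\subset\RR^N$ and a positive function $\sg\in C^\infty(\ol\Om)$, constant near $\pa\Om$, such that $(\Om,\sg)$ is not radial but satisfies an overdetermination of type $E$.
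\end{mainthm}

Here one coefficient has to solve infinitely many overdetermined problems at once. We recast them as interpolation conditions on the Laplace transforms of the spherical harmonic components of $\log\sg$. The linearized problem can only be inverted with an infinite loss of derivatives. We make up for this loss with a function space in which the nonlinear terms are flatter than the linear one. It is built from $E$, and this can be done for every thin set.

Finally, some regularity of the interfaces is needed in Theorem \ref{II}, even for two phases.

\begin{mainthm}\label{IV}
Let $\Om$ be the unit ball of $\RR^N$, $N\ge2$, and let $0<\sg_c\ne1$. Then there is a measurable set $D$ with $\ol D\subset\Om$ such that the conductor given by $\sg=\sg_c\mathcal X_D+\mathcal X_{\Om\setminus D}$ is not radial but satisfies an overdetermination of type $[0,\infty)$.
\end{mainthm}

This follows from a link with the two-well problem of nonlinear elasticity, which we treat by convex integration as in M\"uller and \v Sver\'ak \cite{MS}.

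\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
conductor & $E$ thick & $E$ thin\\ \hline
smooth, as in Theorem \ref{I} & no (Theorem \ref{I}) & yes (Theorem \ref{III})\\
multi-phase & no (Theorem \ref{II}) & yes for $E=\{0\}$ \cite{CY}\\
two measurable phases & yes (Theorem \ref{IV}) & yes (Theorem \ref{IV})
\end{tabular}
\caption{Existence of nonradial conductors with an overdetermination of type $E$.}\label{table}
\end{table}

Two points are left open. We do not know whether the last assumption of Theorem \ref{I} can be dropped for $N\ge3$, and we do not claim that \eqref{muntz} is necessary within the class of Theorem \ref{II}.

The plan of the paper is the following. In section \ref{s2} we reduce a thick overdetermination to a property of the level sets of $u_0$. Theorems \ref{I} and \ref{II} are proved in sections \ref{s3} and \ref{s4}. Sections \ref{s5} and \ref{s6}, which can be read independently, contain the proofs of Theorems \ref{III} and \ref{IV}.

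\section{Some preliminary reductions}\label{s2}

\subsection{On thick overdetermination}

Let $(\cdot,\cdot)$ be the product of $L^2(\Om)$, let $a(v,w):=\int_\Om\sg\langle\gr v,\gr w\rangle$, and let $A$ be the operator $-\dv(\sg\gr\,\cdot\,)$ with Dirichlet conditions. Let $\cV$ be the space of the solutions $\varphi\in H^1(\Om)$ of $\dv(\sg\gr\varphi)=0$, so that $H^1(\Om)=H_0^1(\Om)\oplus\cV$. Let $\cK\subset L^2(\Om)$ be the closed span of the projections of the function $1$ onto the eigenspaces of $A$. The orthogonal projection $\Pi$ onto $\cK$ commutes with all bounded functions of $A$, and $\Pi1=1$.

\begin{lemma}\label{lem muntz}
If $E$ is thick, the following are equivalent for any conductor.
\begin{enumerate}[(i)]
\item It satisfies an overdetermination of type $E$.
\item For every $\varphi\in\cV$, the function $\Pi\varphi$ is constant, equal to the mean of $\varphi$ on $\pa\Om$.
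\item It satisfies an overdetermination of type $[0,\infty)$.
\item It has the constant flow property.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu u_\mu+N=NA(A+\mu)^{-1}1$. Hence \eqref{odc} holds if and only if
\[
F_\varphi(\mu):=\big(A(A+\mu)^{-1}1,\varphi\big)=0
\]
for all $\varphi\in\cV$ with zero mean on $\pa\Om$. The function $F_\varphi$ is meromorphic, with poles on the negative axis, and its residues show that $F_\varphi\equiv0$ if and only if $\Pi\varphi=0$. Thus $(ii)\Leftrightarrow(iii)\Rightarrow(i)$. In the same way $(ii)\Leftrightarrow(iv)$, because the heat flux tested against $\varphi$ equals $-(Ae^{-tA}1,\varphi)$.

Assume $(i)$. If $E$ has a finite accumulation point, then $F_\varphi\equiv0$. Otherwise, note that
\[
\Big|\frac{s}{s+\la^2}\Big|=\Big|1-\la\int_0^\infty e^{-\la t}\cos(t\sqrt s)\,dt\Big|\le1+\frac{|\la|}{\re\la}\qquad(s>0,\ \re\la>0).
\]
So $F_\varphi(\la^2)/\la$ is bounded and holomorphic for $\re\la>1$. By \eqref{muntz} its zeros violate the Blaschke condition, and again $F_\varphi\equiv0$.
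\end{proof}

\subsection{On the level sets of the torsion function}

In the rest of this section $(\Om,\sg)$ is a smooth or a multi-phase conductor. Let $\Om^\circ$ be the open set, of full measure, of the points of $\Om$ near which $\sg$ agrees a.e.\ with a smooth function. Put $g:=\sg^{-1}|dx|^2$.

Consider the Lipschitz functions $\psi$ on $\RR^N$ that vanish outside $\Om$ and satisfy $\sg|\gr\psi|^2\le1$ a.e.\ in $\Om$. This class is closed under maxima and uniform limits, so it has a largest element $d$. In $\Om$, the function $d$ is comparable to the Euclidean distance to $\pa\Om$. For a smooth conductor it is the $g$-distance to $\pa\Om$. In any closed ball $B\subset\Om^\circ$, maximality gives $d=\min_{y\in\pa B}\{d(y)+\dist_{g|_B}(\cdot,y)\}$, whence
\begin{equation}\label{eikonal}
\sg|\gr d|^2=1\quad\text{a.e.\ in }\Om .
\end{equation}
In particular, the level sets of $d$ in $\Om$ have measure zero. We write
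\[
\ell:=\max d,\qquad \Om_T:=\{x\in\Om\mid d(x)<T\},\qquad C(t):=\cos(t\sqrt A).
\]
We shall use Tataru's unique continuation theorem in its usual global form.

\begin{thm}[\cite{Ta}, see also \cite{KKL}]\label{tataru}
Let $\sg$ be smooth and positive in an open set $V$, and let $v\in H^1_{\rm loc}(V\times(-T,T))$ solve $v_{tt}=\dv(\sg\gr v)$. Suppose that $v$ vanishes near $\{x\}\times(-T,T)$ and that $x$ is joined to $y$ by a curve in $V$ of $g$-length $s<T$. Then $v$ vanishes near $\{y\}\times(-T+s,T-s)$.
\end{thm}

The next lemma is the approximate controllability statement of the boundary control method \cite{Be,KKL}. We prove it because of the interfaces.

\begin{lemma}\label{lem control}
The closed span of $\{\varphi-C(t)\varphi\mid\varphi\in\cV,\ 0<t<T\}$ in $L^2(\Om)$ is $L^2(\Om_T)$.
\end{lemma}

\begin{proof}
We compare the orthogonal complements. Let $f$ be a finite sum of eigenfunctions, $y(t):=\int_0^tC(s)f\,ds$ and $\beta>0$. By \eqref{eikonal}, the derivative of $\int_\Om e^{-2\beta d}(y_t^2+\sg|\gr y|^2)$ is at most $2\beta$ times this integral. Hence $\|e^{-\beta d}C(t)f\|\le e^{\beta t}\|e^{-\beta d}f\|$ for $t>0$, and this extends to all $f\in L^2(\Om)$.

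Let $f=0$ in $\Om_T$ and $0<t<T$. Letting $\beta\to\infty$, we get $C(t)f=0$ in $\Om_{T-t}$. Therefore
\begin{equation}\label{zt}
z:=A^{-1}(f-C(t)f)=\int_0^t(t-s)C(s)f\,ds
\end{equation}
has compact support in $\Om$, and $(f,\varphi-C(t)\varphi)=(Az,\varphi)=a(z,\varphi)=0$ for all $\varphi\in\cV$.

Conversely, let $(C(t)f,\varphi)=(f,\varphi)$ for $\varphi\in\cV$ and $|t|<T$. Let $v$ be a mollification in time of $C(t)f$ at scale $\epsilon$, and put $T':=T-\epsilon$. Then $v$ is smooth in $t$ with values in the domain of $A$, and $v_{tt}+Av=0$. For $|t|<T'$ and $\varphi\in\cV$, both $(v_{tt},\varphi)$ and $a(v,\varphi)$ vanish. So $(v_{tt},\varphi)+a(v,\varphi)=0$ for all $\varphi\in H^1(\Om)$. In other words, if $\sg$ is extended smoothly and $v$ by zero, the wave equation holds across $\pa\Om$ for $|t|<T'$. Set
\[
\tau(x):=\sup\{t\in[0,T']\mid v\text{ vanishes near }\{x\}\times(-t,t)\}.
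\]
By Theorem \ref{tataru}, $\tau$ is locally $1$-Lipschitz for $g$ in $\Om^\circ$ and near $\pa\Om$, and $\tau=T'$ outside $\Om$.

Let $x_0\notin Z$ lie on an interface, with sides $U_1$ and $U_2$. Near $x_0$ the function $\tau$ is Lipschitz on each side. Let $\tau_1,\tau_2$ be its two limits at $x_0$. If $0<t<\tau_1$ and $B$ is a small ball centered at $x_0$, then $v=0$ in $(B\cap U_1)\times(-t,t)$. Thus $v$ solves, in all of $B\times(-t,t)$, the wave equation with the constant coefficient $\sg|_{U_2}$. Theorem \ref{tataru} gives $\tau\ge t-C\operatorname{diam}B$ in $B$. Hence $\tau_2\ge\tau_1$, and by symmetry $\tau_2=\tau_1$.

It follows that $T'-\tau$ agrees a.e.\ with a function $\psi$ that is locally Lipschitz in $\RR^N\setminus Z$ and has a bounded gradient. Almost every line of a given direction misses $Z$, so $\psi$ extends to a Lipschitz function on $\RR^N$. By the definition of $d$ we have $\psi\le d$. Thus $\tau>0$, and so $v(\cdot,0)=0$, a.e.\ in $\Om_{T'}$. Letting $\epsilon\to0$ gives $f=0$ in $\Om_T$.
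\end{proof}

\begin{proposition}\label{prop level}
If $(\Om,\sg)$ satisfies an overdetermination of thick type, then $u_0=U(d)$ in $\ol\Om$ for a continuous, strictly decreasing function $U$ on $[0,\ell]$.
\end{proposition}

\begin{proof}
Recall that $u_0=-NA^{-1}1$ belongs to $\cK$, and to $C(\ol\Om)$ by \cite[Theorem 8.30]{GT}. Fix $T\in(0,\ell)$. For $0<t<T$ put $z_t:=A^{-1}(1-C(t)1)\in\cK$. By Lemma \ref{lem control}, $C(t)1=1$ outside $\Om_T$. So $z_t=t^2/2$ there, by \eqref{zt}.

Write $u_0=w_1+w_2$, where $w_1$ is the $a$-orthogonal projection of $u_0$ onto the closed span of the $z_t$ in $H_0^1(\Om)$. Then $w_1$ equals a constant $U(T)$ a.e.\ in $\Om\setminus\Om_T$. Moreover, $w_2\in\cK$ and $(w_2,1-C(t)1)=a(w_2,z_t)=0$. By Lemma \ref{lem muntz},
\[
(w_2,\varphi-C(t)\varphi)=(w_2,\Pi\varphi-C(t)\Pi\varphi)=0\qquad(\varphi\in\cV,\ 0<t<T).
\]
Lemma \ref{lem control} now gives $w_2=0$ in $\Om_T$. We have proved that
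\begin{equation}\label{split}
(u_0-U(T))\,\mathcal X_{\{d\ge T\}}=w_2\in H^1(\Om),\qquad \gr w_1=\mathcal X_{\Om_T}\gr u_0 .
\end{equation}
The second identity shows that $w_1$, and hence $U(T)$, depends continuously on $T\in(0,\ell)$.

Let $x\in\Om$ be a point where $d$ is differentiable with $\gr d(x)\ne0$, and take $T=d(x)$. If $u_0(x)\ne U(T)$, then near $x$ we have $\mathcal X_{\{d\ge T\}}=\min\{|w_2|/\delta,1\}$ for a small $\delta>0$. This characteristic function is then in $H^1$, and so constant, in a ball centered at $x$. That is impossible, since $d-T$ changes sign there. Thus $u_0=U(d)$ a.e., and by continuity in all of $\{0<d<\ell\}$. Since $u_0$ is continuous and $\{d=\ell\}$ has empty interior, $U$ and this identity extend to the endpoints. The strong maximum principle in $\{d>T\}$ shows that $U$ is strictly decreasing.
\end{proof}

\section{Symmetry results for smooth conductors}\label{s3}

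Let $(\Om,\sg)$ be a smooth conductor with an overdetermination of thick type. Set $r:=\ell-d$ and $P:=\{r=0\}$. The following lemma belongs to the theory of isoparametric functions (compare \cite{Wa,Savo}). We give a direct proof for our operator.

\begin{lemma}\label{lem tube}
The set $P$ is a compact smooth submanifold without boundary, and $r=\dist_g(\cdot,P)$. The normal exponential map is a diffeomorphism of the closed normal disk bundle of radius $\ell$ onto $\ol\Om$. For some $h\in C^\infty((0,\ell])$,
\begin{equation}\label{iso}
\sg|\gr r|^2=1,\qquad \dv(\sg\gr r)=h(r)\qquad\text{in }\ol\Om\setminus P .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop level}, $f:=u_0-\min u_0=F(r)$ with $F$ strictly increasing. Restricting $f$ to a shortest geodesic from $P$ to $\pa\Om$, we see that $F\in C^\infty([0,\ell])$ and $F'(0)=0$. The Hopf lemma, applied in small geodesic balls centered on this geodesic, gives $F'>0$ on $(0,\ell]$. So $r$ is smooth outside $P$, and \eqref{iso} holds with $h=(N-F'')/F'$. Following the gradient lines of $r$ shows that $r=\dist_g(\cdot,P)$.

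Let $c:=F''(0)$. Then $f=cr^2/2+O(r^3)$ and $|\gr f|_g^2=2cf+O(r^3)$. Hence the $g$-Hessian $\mathsf H$ of $f$ at a point $p\in P$ satisfies $\mathsf H^2=c\mathsf H$. Its trace is $N$ by \eqref{pb}. So $c>0$, and $\mathsf H/c$ is an orthogonal projection of rank $k=N/c$.

Take normal coordinates $(x',y)\in\RR^k\times\RR^{N-k}$ at $p$ adapted to $\mathsf H$. Near $p$, the set $\{\pa_{x'}f=0\}$ is a smooth graph over the variable $y$, and it contains $P$. The restriction $\tilde f(y)\ge0$ of $f$ to this graph satisfies $\gr^2\tilde f(0)=0$ and $|\gr\tilde f|^2\ge c\tilde f$ near $0$. For small $y$, Taylor's formula gives
\[
0\le\tilde f\big(y-\tfrac4c\gr\tilde f(y)\big)\le\tilde f(y)-\tfrac2c|\gr\tilde f(y)|^2\le-\tilde f(y).
\]
Thus $P$ coincides with the graph near $p$. The normal exponential map is a diffeomorphism of a thin disk bundle onto $\{r\le\epsilon\}$. The gradient flow of $r$, whose orbits are geodesics, extends it up to $r=\ell$.
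\end{proof}

\begin{lemma}\label{lem point}
Under the assumptions of Theorem \ref{I}, $P$ is a point.
\end{lemma}

\begin{proof}
The manifold $P$ is a deformation retract of $\Om$. If $\Om$ is contractible, $P$ must be a point.

If $\sg$ is constant near $\pa\Om$, then by \eqref{iso} the mean curvature of $\pa\Om$ with respect to $\nu$ is constant. By Aleksandrov's theorem \cite{Al}, each component of $\pa\Om$ is a sphere. An inner component would have curvature of the wrong sign. So $\Om$ is a ball, and we are in the previous case.

Let $N=2$ and suppose that $P$ is a closed curve. Give $r$ a sign, so that $\ol\Om\cong[-\ell,\ell]\times P$ and $\pa_r=\sg\gr r$. By \eqref{iso}, $\dv\pa_r$ is an odd function of $r$. Hence $dx=\Theta(r)\,dr\,d\omega$ for an even function $\Theta>0$ and a suitable parameter $\omega$ on $P$. Let $J\,d\omega$ and $\varkappa$ be the Euclidean length element and curvature of the level curves of $r$. These curves move with normal speed $\sqrt\sg$. So $\sqrt\sg J=\Theta$ and $\pa_rJ=\varkappa\Theta$, whence
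\[
\frac{d}{dr}\int J^2\,d\omega=2\Theta\int\varkappa J\,d\omega=\pm4\pi\Theta\ne0 .
\]
On the other hand, $\sg\pa_\nu u_0=\sqrt\sg F'(\ell)$ is constant on $\pa\Om$ by Lemma \ref{lem muntz}. Thus $J$ takes the same constant value at $r=\ell$ and at $r=-\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Only the ``only if'' part needs a proof. By Lemma \ref{lem point} we may assume $P=\{0\}$. Eliminating $\sg$ from \eqref{iso}, we get the hyperbolic equation
\begin{equation}\label{hyp}
\dv\Big(\frac{\gr r}{|\gr r|^2}\Big)=h(r),
\end{equation}
which is invariant under Euclidean rotations. So, if $R=x_i\pa_j-x_j\pa_i$, the function $z:=Rr$ solves the linearized equation
\[
\dv\big(\sg\gr z-2\sg^2\langle\gr r,\gr z\rangle\gr r\big)=h'(r)z .
\]
Use geodesic polar coordinates $(r,\omega)\in(0,\ell]\times\Sph$. Then $g=dr^2+r^2\hat g_r$, where the metrics $\hat g_r$ are smooth up to $r=0$. Since $\dv\pa_r=h(r)$, we have $dx=\Theta(r)\,dr\,d\omega$ for a fixed smooth measure $d\omega$ on $\Sph$, with $\Theta'/\Theta=h$. The linearized equation becomes
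\[
z_{rr}+hz_r+h'z=r^{-2}\mathcal L_rz,\qquad\text{where}\quad\int v\,\mathcal L_rz\,d\omega=-\int\langle dv,dz\rangle_{\hat g_r}\,d\omega .
\]
With $\phi:=z/r$ and $\mathsf D:=r\pa_r$, it reads
\begin{equation}\label{damped}
\mathsf D^2\phi+(1+rh)\mathsf D\phi+r(rh)'\phi=\mathcal L_r\phi .
\end{equation}
The function $r^2$ is smooth in $\ol\Om$, and $r^2=|x|^2/\sg(0)+O(|x|^3)$. This has two consequences. First, $1+rh=\frac12\dv(\sg\gr r^2)$ is smooth on $[0,\ell]$ and equals $N$ at $r=0$. Second, $R(r^2)=O(r^3)$, so $\phi/r=R(r^2)/(2r^3)$ is smooth on $[0,\ell]\times\Sph$. Therefore
\[
e(r):=\int\big\{(\mathsf D\phi)^2+|d\phi|^2_{\hat g_r}+\phi^2\big\}\,d\omega=O(r^2).
\]
By \eqref{damped},
\[
\mathsf De=\int\Big\{-2(1+rh)(\mathsf D\phi)^2+2\big(1-r(rh)'\big)\phi\,\mathsf D\phi+r(\pa_r\hat g_r^{-1})(d\phi,d\phi)\Big\}\,d\omega\le(1+Cr)\,e .
\]
So $\exp(-Cr)\,e(r)/r$ is nonincreasing. It tends to $0$ as $r\to0$, and hence $\phi\equiv0$.

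Thus $Ru_0=0$ for every $R$, and the extension of $u_0$ by zero is radial. The domain $\Om=\{u_0<0\}$ contains the origin, so it is a ball. Finally, $\sg=|\gr r|^{-2}$ is radial.
\end{proof}

\section{Symmetry results for multi-phase conductors}\label{s4}

\begin{proof}[Proof of Theorem \ref{II}]
Assume an overdetermination of thick type, and write $u:=u_0$. This function is real analytic in $\Om^\circ$, where $\sg\Delta u=N$. Its critical points form a null set.

\emph{Step 1.} We claim that there is a smooth function $b$, defined on an open subset of $\RR$, such that
\begin{equation}\label{b}
\sg|\gr u|^2=b(u)\quad\text{in }\Om^\circ\cap\{\gr u\ne0\}.
\end{equation}
Let $x\in\Om^\circ$ be a point where $d$ is differentiable and \eqref{eikonal} holds. Since $u=U(d)$, the function $U$ is differentiable at $d(x)$, and $\sg|\gr u|^2=U'(d)^2$ at $x$. So $\sg|\gr u|^2=b_*(u)$ a.e., for some function $b_*$. Near a noncritical point, take $u$ as a coordinate. By Fubini's theorem and continuity, $\sg|\gr u|^2$ is there a smooth function of $u$ that equals $b_*$ a.e. These local functions agree where their domains overlap, which proves \eqref{b}.

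\emph{Step 2.} For a.e.\ small $\epsilon>0$, the set $\{u=-\epsilon\}$ is a compact hypersurface without critical points, contained in the neighborhood of $\pa\Om$ where $\sg$ is constant. By \eqref{b},
\begin{equation}\label{cmc}
\dv(\gr u/|\gr u|)\ \text{ is constant on }\{u=-\epsilon\}.
\end{equation}
By \cite{Al}, a component of this set is a sphere, say centered at the origin. The Cauchy data of $u$ on it are constant. Hence, near this sphere,
\begin{equation}\label{Ru}
(x_i\pa_j-x_j\pa_i)u=0\quad\text{for all }i,j .
\end{equation}

\emph{Step 3.} Let $\Gamma$ be a connected Lipschitz graph that splits a neighborhood into connected sides $U_1,U_2$, with conductivities $\sg_1\ne\sg_2$. We show that if \eqref{Ru} holds in $U_1$, then it holds in $U_2$. In $U_1\setminus\{0\}$ we have $u=\psi(|x|)$, where $\psi$ is the profile of a radial solution of $\sg_1\Delta u=N$ in $\RR^N\setminus\{0\}$. The derivative $\psi'$ has at most one zero.

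Suppose first that $|x|$ is constant on $\Gamma$. Let $\tilde u$ be the radial solution of $\sg_2\Delta\tilde u=N$ that has the same value and flux on $\Gamma$ as $u|_{U_1}$. The function equal to $u-\tilde u$ in $U_2$ and to $0$ in $U_1$ is harmonic near $\Gamma$, so it vanishes. Thus \eqref{Ru} holds in $U_2$.

We show that the other case cannot occur. In that case, there is $x_1\in\Gamma$ such that $\psi'(|x_1|)\ne0$ and $|x_1|$ is interior to the range of $|x|$ on $\Gamma$. Define $\Psi$ near $u(x_1)$ by $\Psi(\psi(s))=s^2/(2\sg_1)$ for $s$ near $|x_1|$. All such radii $s$ occur in $U_1$, so \eqref{b} gives
\[
(\Psi')^2b=2\Psi,\qquad \Psi''b+N\Psi'=N\qquad\text{near }u(x_1).
\]
Using \eqref{b} in $U_2$, we find that $q:=\Psi(u)$ satisfies $\sg_2|\gr q|^2=2q$ and $\sg_2\Delta q=N$ in $U_2$ near $x_1$. The Laplacian of the first identity gives $|\gr^2q|^2=(\Delta q)^2/N$. By the equality case of the Cauchy--Schwarz inequality, $q=|x-p|^2/(2\sg_2)$ there, for some $p\in\RR^N$.

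The field $\sg\gr q$ has a locally integrable divergence near $x_1$. It equals $x$ in $U_1$ and $x-p$ in $U_2$. So $p$ is tangent to $\Gamma$ at almost every point near $x_1$. By the continuity of $q$, this part of $\Gamma$ lies in $\{|x|^2/\sg_1=|x-p|^2/\sg_2\}$. This set is a point if $p=0$ and a sphere if $p\ne0$. Both alternatives are absurd.

\emph{Step 4.} The set of the points of $\Om\setminus Z$ near which \eqref{Ru} holds a.e.\ is open and nonempty. By analyticity and Step 3, it is relatively closed. Since $\mathcal H^{N-1}(Z)=0$, the set $\Om\setminus Z$ is connected. So \eqref{Ru} holds a.e.\ in $\Om$, and the extension of $u$ by zero is radial. Hence $d$ and $\sg=|\gr d|^{-2}$ are radial, and $\Om$ is a ball or an annulus. In an annulus, the quantity in \eqref{cmc} would have opposite signs near the two boundary spheres. Therefore $\Om$ is a ball.
\end{proof}

\section{Counterexamples for thin overdetermination}\label{s5}

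Let $E$ be thin. Enlarging it, we may assume that $E=\{0=\mu_0<\mu_1<\cdots\}$ is infinite. Put
\[
n:=N/2,\qquad \mu=\la^2-n^2,\qquad \la_j:=\sqrt{\mu_j+n^2},\qquad k_l:=\sqrt{l(l+N-2)} .
\]
Then $\la_0=n\ge1$ and $\sum_j1/\la_j<\infty$. In this section, $C$ and $c$ are positive constants that depend only on $N$ and $E$.

\subsection{Preliminary result: an interpolation lemma}

For $l\ge0$ and $\la$ in the sector $S:=\{\re\la\ge\frac14,\ |\im\la|\le\frac12\re\la\}$, set
\[
\ka_l:=\sqrt{\la^2+k_l^2},\qquad \zeta_l(\la):=\la+\ka_l-k_l,\qquad b_l:=\re\ka_l,\qquad \xi_l:=\re\zeta_l(\la).
\]
Since $\re\la^2>0$, we have $|\ka_l|\ge|\la|$ and $b_l\ge k_l$. Also, the derivative of $\re\sqrt{\la^2+k^2}$ with respect to $k\ge0$ lies in $[0,1]$. Hence
\begin{equation}\label{bl}
0\le b_l-b_m\le k_l-k_m\quad(l\ge m),\qquad |\la|/2\le b_0\le\xi_l\le2b_0 .
\end{equation}
The \emph{nodes} $\zeta_{l,j}:=\zeta_l(\la_j)\in[\la_j,2\la_j]$ increase with $j$. For $l\ge1$ and $\delta_0\in(0,\frac12]$, let
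\[
\Sigma_l:=\{\re\zeta\ge\zeta_{l,0}-\delta_0,\ |\im\zeta|\le\tfrac12\re\zeta\}.
\]
The map $\zeta\mapsto\la=\frac12\big(\zeta+(\zeta^{-1}+k_l^{-1})^{-1}\big)$ sends $\Sigma_l$ into $S$ and inverts $\zeta_l$. We use it to regard functions of $\la$ as functions on $\Sigma_l$. The equation $\ka_l=n$ has a root in $S$ for at most finitely many $l\ge1$, and such a root is real and less than $n$. We can therefore fix $\delta_0=\delta_0(N)$ so that
\begin{equation}\label{kappa}
|\ka_l-n|\ge ck_l\quad\text{on }\Sigma_l,\text{ for all }l\ge1 .
\end{equation}

For an integer $K\ge8$ and $\re\zeta\ge0$, define
\[
M(\zeta):=\prod_{j\ge0}\frac{1+|\zeta/\la_j|^2}{|1+\zeta/\la_j|^{K}},\qquad
\cE_l(\zeta):=\prod_{j\ge0}\frac{1-\zeta^2/\zeta_{l,j}^2}{(1+\zeta/\la_j)^{K}} .
\]
These products converge because $E$ is thin. Multipliers of this kind are classical in M\"untz approximation, see \cite{LK}. Let $\cY$ be the Banach space of the holomorphic functions $H$ on $\{\re\zeta>0\}$ with $\|H\|:=\sup|H|/M<\infty$. Note that $\|\cE_l\|\le1$. We call a holomorphic function \emph{real} if it commutes with complex conjugation.

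\begin{lemma}\label{lem interp}
One can choose $K=K(N)$ and linear operators $\mathcal I_l$, $l\ge1$, with the following property. If $F$ is holomorphic in the interior of $\Sigma_l$ and $|F(\zeta)|\le\rho\,|\zeta|^7M(\frac12\re\zeta)^2$, then
\[
\mathcal I_lF\in\cY,\qquad\|\mathcal I_lF\|\le C\rho,\qquad \mathcal I_lF(\zeta_{l,j})=F(\zeta_{l,j})\quad\text{for all }j\ge0 .
\]
If $F$ is real, so is $\mathcal I_lF$.
\end{lemma}

\begin{proof}
Let $0\le\vartheta\le1$ be a smooth cutoff, supported in the interior of $\Sigma_l$ and symmetric about the real axis. We take $|\gr\vartheta|\le C$, and $\vartheta=1$ where $\re\zeta\ge\zeta_{l,0}-\delta_0/2$ and $|\im\zeta|\le\frac14\re\zeta$. Write $z_j:=\zeta/\la_j$. On the support of $\gr\vartheta$ we have $|\zeta\pm\zeta_{l,j}|\ge c_N\zeta_{l,j}$, with $c_N>0$ depending only on $N$. So, for an integer $K_0=K_0(N)\ge1$,
\begin{equation}\label{lower}
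|1-\zeta^2/\zeta_{l,j}^2|\ge\max\{c_N^2,1-|z_j|^2\}\ge(1+|z_j|^2)^{-K_0}\quad\text{on }\operatorname{supp}\gr\vartheta .
\end{equation}
If $t=\re z$ and $|\im z|\le t/2$, then
\[
(1+t/2)^4\ge\big(1+2t+\tfrac54t^2\big)\big(1+\tfrac1{20}t^2\big)\ge|1+z|^2(1+|z|^2)^{1/25}.
\]
Choose $K:=50(K_0+7)$. On $\Sigma_l$ we then have $M(\frac12\re\zeta)^2\le\prod_j(1+|z_j|^2)^{-K_0-5}|1+z_j|^{-K}$. Using the factor with $j=0$, we get
\[
|\zeta|^{10}M(\tfrac12\re\zeta)^2\le C\prod_j(1+|z_j|^2)^{-K_0}|1+z_j|^{-K}.
\]
Hence $|\vartheta F|\le C\rho M$. By \eqref{lower}, also $|F\bar\pa\vartheta/\cE_l|\le C\rho(1+|\zeta|)^{-3}$. So the Cauchy transform $J:=(\pi\zeta)^{-1}*(F\bar\pa\vartheta/\cE_l)$ is bounded by $C\rho$. The function $\mathcal I_lF:=\vartheta F-\cE_lJ$ is holomorphic for $\re\zeta>0$ and has all the required properties.
\end{proof}

From now on $K$ is fixed.

\begin{lemma}\label{lem envelope}
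Every $H\in\cY$ is the Laplace transform of a function $h\in C^\infty(\RR)$ that vanishes on $(-\infty,0]$ and satisfies $|h^{(i)}|\le C_i\|H\|$ for all $i$. The function
\[
\ve(s):=\sup\{|h(s')|+|h'(s')|\mid s'\le s,\ \|H\|\le1\}
\]
is bounded, nondecreasing and Lipschitz on $\RR$, and
\begin{equation}\label{chernoff}
\ve(s)e^{-xs}\le C(1+x)^2M(x)\qquad(x>0,\ s\in\RR).
\end{equation}
\end{lemma}

\begin{proof}
For $\re z\ge0$, the quantity $(1+|z|^2)|1+z|^{-K}$ lies between $\frac12|1+z|^{2-K}$ and $|1+z|^{2-K}$, and it decreases with $|\im z|$. So $M$ decays faster than any power. Treating the factor with $j=0$ separately, we also find
\[
\int_\RR(1+|x+iy|)M(x+iy)\,dy\le C(1+x)^2M(x).
\]
All the claims follow from the formula $h(s)=\frac1{2\pi}\int_\RR e^{(x+iy)s}H(x+iy)\,dy$, in which $x>0$ is arbitrary.
\end{proof}

\subsection{The expansion of the flux}

We work in the unit ball $B_1$, with coordinates $s=-\log|x|$ and $\theta=x/|x|$. Let $Y_l(\theta)$ be the zonal spherical harmonics about a fixed pole, normalized to equal $1$ at the pole. Then $-\Delta_\theta Y_l=k_l^2Y_l$ and $|Y_l|\le1$. We write $f_l(s)$ for the coefficient of $Y_l$ in a zonal function $f$. The linearization formula for Gegenbauer polynomials \cite[\S6.8]{AAR} states that
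\begin{equation}\label{product}
Y_jY_m=\sum_{l=|j-m|}^{j+m}c_{jm}^lY_l,\qquad c_{jm}^l\ge0,\qquad\sum_lc_{jm}^l=1 .
\end{equation}
The function $l\mapsto k_l$ is increasing and concave, and $k_0=0$. So $k_j,k_m,k_l$ satisfy the triangle inequalities whenever $c_{jm}^l\ne0$. The coefficient of $Y_l$ in $\langle\gr_\theta Y_j,\gr_\theta Y_m\rangle$ is $\frac12c_{jm}^l(k_j^2+k_m^2-k_l^2)$, and its modulus is thus at most $c_{jm}^lk_jk_m$.

Let $L\ge2+2K\sum_j1/\la_j$ be a large parameter. Let $\sg_0$ be a smooth positive radial function on $\RR^N$, constant near $0$ and for $|x|\ge2$, such that
\[
\sg_0=|x|^2\quad\text{for }e^{-2L}\le|x|\le1,\qquad \sg_0\ge|x|^2\quad\text{in }B_1 .
\]
For $0\le s\le2L$ and $w=e^{ns}W$, a computation gives
\begin{equation}\label{cylinder}
\dv(\sg_0\gr w)-\mu w=e^{ns}(W_{ss}+\Delta_\theta W-\la^2W).
\end{equation}

\begin{lemma}\label{lem background}
For $\la\in S$, the equation $\dv(\sg_0\gr y)=\mu y$ has a solution $e^{ns}\psi_l(s)Y_l$ that is regular in $B_1$, holomorphic in $\la$, and such that
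\[
\psi_l(s)=\frac{e^{-\ka_ls}+r_le^{\ka_ls}}{1+r_l}\quad(0\le s\le2L),\qquad|r_l|\le e^{-4Lb_l}.
\]
\end{lemma}

\begin{proof}
Let $y=e^{ns}\psi(s)Y_l$ be a nontrivial solution that is regular at the origin and entire in $\mu$. Let $B$ be the ball of radius $R=e^{-2L}$. Integrating by parts, we have
\[
\int_{\pa B}R\,\bar y\,(R\,\pa_\nu y+ny)=\int_B\Big\{\sg_0|\gr y|^2-|\langle x,\gr y\rangle|^2+|\langle x,\gr y\rangle+ny|^2+\la^2|y|^2\Big\}.
\]
So $-\bar\psi\psi'=\alpha+\alpha'\la^2$ at $s=2L$, with $\alpha\ge0$ and $\alpha'>0$. The argument of $\ka_l$ lies between $0$ and $\arg\la$. Hence $\re(\bar\ka_l\bar\psi\psi')<0$, that is, $|\ka_l\psi+\psi'|<|\ka_l\psi-\psi'|$ at $s=2L$. By \eqref{cylinder}, this is the claimed bound on $r_l$. It remains to divide by $\psi(0)\ne0$.
\end{proof}

The Dirichlet Green function of the $l$-th mode is
\[
G_l(s,s')=\ka_l^{-1}\sinh(\ka_l\min\{s,s'\})\,\psi_l(\max\{s,s'\}).
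\]
Let $G$ be the operator that acts on each mode by this kernel. For $s,s'\in[0,L]$,
\begin{equation}\label{green}
|\ka_l||G_l|+|\pa_sG_l|\le Ce^{-b_l|s-s'|},\qquad|\psi_l|+|\psi_l'/\ka_l|\le Ce^{-b_ls}.
\end{equation}

Fix a smooth function $\chi_0$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Put $\chi(s):=\chi_0(s-L)$ and $a:=L+1$. Let $H=(H_l)_{l\ge1}\in\ell^1(\cY)$ with $\|H\|:=\sum_l\|H_l\|\le1$, and let $h_l$ be given by Lemma \ref{lem envelope}. Our conductivity will be
\begin{equation}\label{gamma}
\sg:=\sg_0e^{\ga},\qquad\ga(s,\theta):=\chi(s)\sum_{l\ge1}k_l^{-1}e^{-k_l(a-s)}h_l(s)Y_l(\theta).
\end{equation}
The function $\ga$ is supported in $\{0\le s\le L\}$. It is smooth in $\RR^N$, because $a-s\ge1$ on its support. By \eqref{cylinder}, the equation $\dv(\sg\gr w)=\mu w$ for $w=e^{ns}W$ reads
\[
-(W_{ss}+\Delta_\theta W-\la^2W)=QW:=\ga_s(W_s+nW)+\langle\gr_\theta\ga,\gr_\theta W\rangle+\mu(1-e^{-\ga})W .
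\]
Expand the exponential and use \eqref{product} with the triangle inequality. For $0\le s\le L$ we get
\begin{equation}\label{gj}
\begin{aligned}
|\ga_j'|+k_j|\ga_j|+|(1-e^{-\ga})_j|&\le g_j\,\ve(s)\,e^{-k_j(a-s)},&\textstyle\sum_jg_j&\le C\|H\|,\\
|(1-e^{-\ga}-\ga)_j|&\le\tilde g_j\,\ve(s)^2e^{-k_j(a-s)},&\textstyle\sum_j\tilde g_j&\le C\|H\|^2,
\end{aligned}
\end{equation}
with constants $g_j,\tilde g_j\ge0$. Consequently, for any function $y(s)$,
\begin{equation}\label{Q}
|(Q(yY_m))_l|\le C\ve(s)\sum_jc_{jm}^lg_je^{-k_j(a-s)}\big\{|y'|+(k_m+|\la|^2)|y|\big\}.
\end{equation}
By \eqref{green}, the expression in braces is at most $C|\la|e^{-b_m|s-s'|}$ for $y=G_m(\cdot,s')$. It is at most $C|\la|^2e^{-b_0s}$ for $y=\psi_0$ and $m=0$.

Since $|\la|\le2b_m$, the operator $QG$ has norm at most $C\|H\|$ with respect to $\sum_l\sup_{[0,L]}|f_l|$, uniformly in $\la\in S$. For small $\|H\|$ we can thus define
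\[
f:=\sum_{p\ge1}f^{(p)},\qquad f^{(p)}:=(QG)^{p-1}Q\psi_0,\qquad\Phi_l(\la):=\int_0^L\psi_lf_l\,ds .
\]
The functions $\Phi_l$ are holomorphic in $\la$ and in $H$. They vanish at $\la=n$, where $\psi_0=e^{-ns}$ and $Q\psi_0=0$. If $H$ is real and $\mu\ge0$, then $e^{ns}(\psi_0+Gf)$, continued inward by the regular solutions, is the solution $w_\mu$ of
\begin{equation}\label{w}
\dv(\sg\gr w)=\mu w\quad\text{in }B_1,\qquad w=1\quad\text{on }\pa B_1 .
\end{equation}
Since $\pa_sG_l(0,\cdot)=\psi_l$, the coefficient of $Y_l$ in its flux is $-\Phi_l(\la)$ for all $l\ge1$.

The next lemma is the heart of the construction.

\begin{lemma}\label{lem main}
There is a constant $C_L$, depending also on $L$, such that for $\|H\|\le1/C_L$, $l\ge1$ and $\la\in S$,
\begin{equation}\label{expansion}
e^{k_la}\Phi_l(\la)=-\frac{(\la-n)(\ka_l-n)}{k_l}\,H_l(\zeta_l(\la))+\mathcal R_l(\la),\qquad|\mathcal R_l(\la)|\le\rho_l\,|\la|^7M(\xi_l/2)^2 .
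\end{equation}
The numbers $\rho_l$ do not depend on $\la$, and $\sum_l\rho_l\le(Ce^{-L/8}+C_L\|H\|)\|H\|$.
\end{lemma}

\begin{proof}
\emph{Step 1: the linear term.} The part of $\Phi_l$ that is linear in $\ga$ equals
\[
\int_0^L\psi_l\{\ga_l'(\psi_0'+n\psi_0)+\mu\ga_l\psi_0\}\,ds=-\int_0^L\ga_l(\psi_l'+n\psi_l)(\psi_0'+n\psi_0)\,ds .
\]
By Lemma \ref{lem background}, on $[0,L]$ we have
\[
(\psi_l'+n\psi_l)(\psi_0'+n\psi_0)=e^{-(\la+\ka_l)s}\big\{(\la-n)(\ka_l-n)+O(|\la||\ka_l|e^{-2Lb_0})\big\}.
\]
Insert \eqref{gamma} and remove the cutoff $\chi$. This gives the first term of \eqref{expansion}, with an error of at most $C|\la|^2e^{-(L-1)\xi_l}\|H_l\|$. Now $M(\xi_l/2)^2\ge\exp(-K\xi_l\sum_j1/\la_j)$ and $\xi_l\ge\frac14$. So the error is at most $Ce^{-L/8}|\la|^2M(\xi_l/2)^2\|H_l\|$.

\emph{Step 2: the rest of $f^{(1)}$.} By \eqref{gj}, its contribution to $e^{k_la}\Phi_l$ is at most
\[
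C\tilde g_l|\la|^2\int_0^L\ve(s)^2e^{-\xi_ls}\,ds\le C_L\,\tilde g_l|\la|^6M(\xi_l/2)^2 .
\]
Here we used \eqref{chernoff} with $x=\xi_l/2$.

\emph{Step 3: the terms with $p\ge2$.} By \eqref{Q} and the two bounds that follow it,
\begin{equation}\label{path}
\Big|\int_0^L\psi_lf^{(p)}_l\,ds\Big|\le C^p|\la|^{p+1}\sum\prod_{i=1}^p\big(c_{j_im_{i-1}}^{m_i}g_{j_i}\big)\int_{[0,L]^p}e^{-\Psi}\prod_{i=1}^p\ve(s_i)\,ds_i .
\end{equation}
The sum runs over all indices $j_i,m_i$ with $m_0=0$ and $m_p=l$. We have set $s_0=s_{p+1}=0$ and
\[
\Psi:=\sum_{i=0}^pb_{m_i}|s_{i+1}-s_i|+\sum_{i=1}^pk_{j_i}(a-s_i).
\]
Let $s=s_q$ be the largest of $s_1,\dots,s_p$, and let $\Lambda:=\sum_{i=0}^p|s_{i+1}-s_i|\ge2s$. We claim that, in every nonzero term of \eqref{path},
\begin{equation}\label{action}
\Psi\ge k_la+\xi_ls+b_0(\Lambda-2s).
\end{equation}
Indeed, the triangle inequalities and \eqref{bl} give $|b_{m_i}-b_{m_{i-1}}|\le k_{j_i}$ and $\sum_ik_{j_i}\ge k_l$. Summing by parts,
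\begin{align*}
\sum_{i=0}^p(b_{m_i}-b_0)|s_{i+1}-s_i|&\ge\sum_{i=q}^p(b_{m_i}-b_0)(s_i-s_{i+1})\\
&=(b_l-b_0)s-\sum_{i>q}(b_{m_i}-b_{m_{i-1}})(s-s_i)\\
&\ge(b_l-b_0)s-\sum_{i=1}^pk_{j_i}(s-s_i).
\end{align*}
Hence $\Psi\ge b_0\Lambda+(b_l-b_0)s+k_l(a-s)$. This is \eqref{action}, because $\xi_l=b_0+b_l-k_l$.

Fix $\delta=\delta(L)>0$ with $\delta\sup\ve\le1$ and $4\delta L\operatorname{Lip}(\ve)\le1$. Put $\beta(s):=\max\{\delta b_0\ve(s),\frac14\}\le b_0$. For fixed $q$ and $s$, use $\ve(s_i)\le\ve(s)$ and $e^{-b_0(\Lambda-2s)}\le e^{2\beta s}e^{-\beta\Lambda}$. Integrating in the other $p-1$ variables, we bound the integral in \eqref{path} by
\[
p\,e^{-k_la}\int_0^L\ve(s)\Big(\frac{2\ve(s)}{\beta(s)}\Big)^{p-1}e^{-\xi_ls+2\beta(s)s}\,ds .
\]
We estimate one factor $2\ve/\beta$ by $8\ve$, and each of the others by $4/(\delta|\la|)$. Moreover, $-\xi_ls+2\beta s\le L/2-\xi_ls'$, where $s':=s-2\delta L\ve(s)$. The choice of $\delta$ gives $\ve(s)\le2\ve(s')$. So \eqref{chernoff} yields
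\[
\ve(s)^2e^{-\xi_ls'}\le4\big(\ve(s')e^{-\xi_ls'/2}\big)^2\le C|\la|^4M(\xi_l/2)^2 .
\]
Thus the $p$-th term contributes at most $\rho_{l,p}|\la|^7M(\xi_l/2)^2$ to $e^{k_la}\Phi_l$, with $\rho_{l,p}$ independent of $\la$. By \eqref{product} and \eqref{gj}, $\sum_l\rho_{l,p}\le(C_L\|H\|)^p$. We conclude by summing over $p\ge2$ and enlarging $C_L$.
\end{proof}

\subsection{The proof of Theorem \ref{III}}

\begin{proof}[Proof of Theorem \ref{III}]
Since $\Phi_l(n)=0$, also $\mathcal R_l(n)=0$. So $\mathcal R_l/(\la-n)$ is holomorphic, and it satisfies the bound in \eqref{expansion} up to a factor $C$. In the disk $\{|\la-n|\le\frac14\}\subset S$, where $M(\xi_l/2)$ lies between $c$ and $1$, this follows from the maximum principle. By \eqref{bl} and \eqref{kappa}, the function
\[
F_l[H]:=\frac{k_l\,\mathcal R_l}{(\la-n)(\ka_l-n)},
\]
regarded as a function on $\Sigma_l$, satisfies the assumption of Lemma \ref{lem interp} with $\rho=C\rho_l$. Hence the map $\mathcal T(H):=(\mathcal I_lF_l[H])_{l\ge1}$ satisfies
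\[
\|\mathcal T(H)\|\le C(e^{-L/8}+C_L\|H\|)\|H\| .
\]
It sends real sequences to real sequences.

Let $H^*:=(\cE_1,0,0,\dots)$, and let $h^*$ be the inverse Laplace transform of $\cE_1$. Choose $s_*>0$ with $h^*(s_*)\ne0$, and then $\eta\in(0,\frac12)$ with $\eta\sup\ve<|h^*(s_*)|$. These objects do not depend on $L$. Now fix $L>s_*+1$ large, and then $t>0$ small, so that $\|\mathcal T(H)\|\le\eta t$ whenever $\|H\|\le3t$.

Finite linear combinations of point values of the components of $\mathcal T(H)$ are holomorphic in $H$, and such functionals compute the norm of $\ell^1(\cY)$. By Cauchy's estimates, $\mathcal T$ is therefore $\eta$-Lipschitz on $\{\|H\|\le2t\}$. The contraction principle gives a real solution of
\[
H=tH^*+\mathcal T(H).
\]
Let $\sg$ be the corresponding function \eqref{gamma}. Since $\|H-tH^*\|\le\eta t$, we have $h_1(s_*)\ne0$. So $\sg$ is not radial.

Each $H_l^*$ vanishes at the nodes $\zeta_{l,j}$, so $H_l=F_l[H]$ at these nodes. By \eqref{expansion}, this means that
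\[
\frac{\Phi_l(\la)}{\la-n}\quad\text{vanishes at }\la=\la_j,\text{ for all }j\ge0\text{ and }l\ge1 .
\]
For $\mu>0$, the solution of \eqref{pb} in $B_1$ is $u_\mu=N(w_\mu-1)/\mu$. The coefficient of $Y_l$ in its flux is $-N\Phi_l(\la)/(\la^2-n^2)$ for $l\ge1$. By continuity, this formula extends to $\mu=0$. Hence $(B_1,\sg)$ satisfies an overdetermination of type $E$.

Finally, take $\Om:=B_3$, near whose boundary $\sg$ is constant. For $\mu\in E\setminus\{0\}$, the function $w_\mu$ has constant positive Cauchy data on $\pa B_1$. It thus continues to $\ol{B_3}\setminus B_1$ as a positive radial solution. Dividing by its value on $\pa B_3$, we obtain the solution of \eqref{w} in $B_3$, and its flux is constant. For $\mu=0$, continue $u_0$ radially and subtract a constant. So $(B_3,\sg)$ satisfies an overdetermination of type $E$.
\end{proof}

\section{Counterexamples with two measurable phases}\label{s6}

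We look for a Lipschitz function $f$ and a bounded vector field $X$, in an annulus $\mathcal A$ with closure in $\Om$, such that
\begin{equation}\label{inclusion}
\dv X=0,\qquad\langle X,\gr f\rangle=1,\qquad X=\sg\gr f,\qquad\sg\in\{1,\sg_c\}\quad\text{a.e.}
\end{equation}
These conditions imply $\dv(\sg\gr V(f))=V''(f)$ for every smooth $V$. They will thus take care of all values of $\mu$ at once. For $N=2$, \eqref{inclusion} is a form of the two-well problem of \cite{MS}. We solve it in every dimension by the Baire category method, as presented in \cite{Ki}.

Put $m:=\sqrt{\sg_c}$ and $\varrho:=\sqrt{1+\sg_c}$. For $z=(X,e)\in\RR^N\times\RR^N$, define $p_\pm(z)\ge0$ and the bounded set $\cU$ by
\[
p_\pm(z)^2:=|X|^2+m^2|e|^2\pm2m|X\wedge e|,\qquad\cU:=\{z\mid\langle X,e\rangle=1,\ p_+(z)<\varrho\}.
\]
If $z\in\ol\cU$ and $p_-(z)=\varrho$, then $X\wedge e=0$ and $|X|^2+\sg_c|X|^{-2}=1+\sg_c$. In other words,
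\begin{equation}\label{wells}
X=|X|^2e,\qquad|X|^2\in\{1,\sg_c\}.
\end{equation}

Let $X_0:=\sqrt m\,(2|x|)^{1-N}x/|x|$, and let $f_0$ be a radial function with $\langle X_0,\gr f_0\rangle=1$. On $\{|x|=\frac12\}$ we have $p_+(X_0,\gr f_0)^2=2m<\varrho^2$. So $(X_0,\gr f_0)\in\cU$ on the closure of a thin annulus $\mathcal A$ around this sphere. Let $\cS_0$ be the set of the smooth maps $z=(X,\gr f):\ol{\mathcal A}\to\cU$ such that $\dv X=0$, and $(X,f)=(X_0,f_0)$ near $\pa\mathcal A$.

\begin{lemma}\label{lem oscillation}
There is $c>0$ such that every $z\in\cS_0$ is the weak $L^2$ limit, as $\epsilon\to0$, of maps $z_\epsilon\in\cS_0$ with
\[
\liminf_{\epsilon\to0}\int_{\mathcal A}|z_\epsilon-z|^2\ge c\int_{\mathcal A}(\varrho-p_-(z))^2 .
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\mathcal A$ and write $z(x_0)=(\bar X,\bar e)$ and $p_\pm=p_\pm(z(x_0))$. Choose a plane that contains $\bar X$ and $\bar e$. Let $\perp$ be a rotation by a right angle in this plane, with $\langle\bar X,\bar e^\perp\rangle\ge0$. The vectors $P_\pm:=\bar X\pm m\bar e^\perp$ have lengths $p_\pm$, and $|P_+\wedge P_-|=2m$. Put
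\[
\alpha:=P_+/p_+,\qquad\beta:=\alpha^\perp,\qquad S_t:=\mathbf I+t\,\alpha\otimes\beta,\qquad t_0:=1-p_-/\varrho .
\]
The pair $(S_t\bar X,S_t^{-T}\bar e)$ is affine in $t$, and the vectors associated with it are $S_tP_+=P_+$ and $S_tP_-$. For $|t|\le t_0$ we have $|S_tP_-|\le(1+t_0)p_-<\varrho$, so this pair stays in $\cU$. Also, $|S_t\bar X-\bar X|=|t|m/p_+\ge|t|m/\varrho$.

Let $B$ be a small ball centered at $x_0$. Let $\eta\in C_c^\infty(B)$ take values in $[0,1]$ and equal $1$ on half of $B$. Let $\Xi$ be the time-one flow of the divergence-free field
\[
v:=\alpha\,\pa_\beta\phi-\beta\,\pa_\alpha\phi,\qquad\phi:=-\epsilon^2t(x),\qquad t(x):=t_0\,\eta(x)\sin(\langle\beta,x\rangle/\epsilon).
\]
We have $v=O(\epsilon)$, $\langle v,\beta\rangle=O(\epsilon^2)$ and $Dv=t(x)\,\alpha\otimes\beta+O(\epsilon)$. Hence $t(x)$ varies by $O(\epsilon)$ along the flow, and $D\Xi=S_{t(x)}+O(\epsilon)$. Replace $(X,f)$ by
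\[
\big((D\Xi\,X)\circ\Xi^{-1},\ f\circ\Xi^{-1}\big).
\]
Since $\Xi$ preserves volume, the identities $\dv X=0$ and $\langle X,\gr f\rangle=1$ are kept. The new map is $z_\epsilon=(S_{t(x)}X,S_{t(x)}^{-T}\gr f)+O(\epsilon)$. If first $B$ and then $\epsilon$ are small, it belongs to $\cS_0$. It converges weakly to $z$, and $\liminf\int_B|z_\epsilon-z|^2\ge c\int_B(\varrho-p_-(z))^2$. By Vitali's covering theorem, finitely many disjoint balls of this kind carry half of $\int_{\mathcal A}(\varrho-p_-(z))^2$. We perform the construction in each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
The weak $L^2$ closure $\cS$ of $\cS_0$ is a nonempty compact metrizable space. The identity from $\cS$ to $L^2(\mathcal A)$, with the strong topology, is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem it has a point of continuity $z=(X,\gr f)$.

Let $z_i\in\cS_0$ converge to $z$ weakly, and hence strongly. Then $z\in\ol\cU$ a.e. If $\int_{\mathcal A}(\varrho-p_-(z))^2>0$, Lemma \ref{lem oscillation} applied to the $z_i$ gives a sequence that converges to $z$ weakly but not strongly. So $p_-(z)=\varrho$ a.e. By \eqref{wells}, the conditions \eqref{inclusion} hold with $\sg:=|X|^2$. Set $\sg:=1$ outside $\mathcal A$, and $D:=\{\sg=\sg_c\}$.

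Let $\sg_0$ be the radial conductivity equal to $|X_0|^2$ in $\mathcal A$ and to $1$ elsewhere. Fix $\mu\ge0$, and let $u^0$ be the radial solution of \eqref{pb} for $(\Om,\sg_0)$. In $\mathcal A$ we have $u^0=V(f_0)$, where $V$ solves $V''=\mu V+N$ and is thus defined on all of $\RR$. Put $u:=V(f)$ in $\mathcal A$ and $u:=u^0$ elsewhere. Then $u\in H_0^1(\Om)$, because $f=f_0$ on $\pa\mathcal A$.

In the sense of distributions in $\Om$, we have
\[
\dv\big(\mathcal X_{\mathcal A}\,(V'(f)X-V'(f_0)X_0)\big)=\mathcal X_{\mathcal A}\,(V''(f)-V''(f_0)).
\]
Indeed, this is clear for the maps $z_i$, and it passes to the limit. It says that $\dv(\sg\gr u-\sg_0\gr u^0)=\mu(u-u^0)$. Thus $u$ is the solution of \eqref{pb} for $(\Om,\sg)$. It is radial near $\pa\Om$, so \eqref{odc} holds, for every $\mu\ge0$.

Suppose that $\sg$ were radial. Then, for $\mu=0$, we would have $V'(f)X=\sg\gr u_0=x$ in $\mathcal A$. The function $|x|/\sqrt\sg=|V'(f)|$ would be continuous, so $\sg$ would be constant in $\mathcal A$, and $X=\pm\sqrt\sg\,x/|x|$ with a fixed sign. This contradicts $\dv X=0$.
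\end{proof}

\end{document}
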